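# A short proof of the risk bound for the graphex tail-index estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naulet, Roy, Sharma and Veitch bounded the mean squared error of a subsampling estimator of the tail-index of a graphex process. We give a short, self-contained proof of a stronger statement: the estimate is two-sided, and the factor $\log^2 t$ in the remainder disappears. Two observations replace most of the original computation. The subsampled vertex count is a conditional expectation, so its variance never has to be computed. The estimator always lies in $[0,1]$, so one Taylor expansion gives its risk. The two-sided estimate also shows that the published inequality needs two small corrections, neither of which affects the rates derived from it.

## 1. Setting and results

### The estimator

Let $W:\mathbb R_+^2\to[0,1]$ be symmetric and measurable, with $0<\iint W<\infty$. Let $\Pi_t$ be a Poisson process on $\mathbb R_+$ with intensity $t\,dx$. Join each pair of distinct points $x,y\in\Pi_t$ independently with probability $W(x,y)$, and delete the isolated points. The resulting graph $G_t$ is the graphex sample of size $t$. Write $V_t$ for its number of vertices.

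Fix $p\in(0,1)$ and put $\lambda=\log(1/p)$. Define

$$
N_1=V_t,\qquad N_p=p\sum_{v\in G_t}\bigl(1-(1-p)^{\deg v}\bigr).
$$

The estimator of [5] is

$$
\hat\sigma=\frac1\lambda\log\frac{N_1}{N_p}-1\quad\text{if }N_p\ge1,\qquad \hat\sigma=0\quad\text{otherwise}.
$$

### The hypotheses

Put

$$
\mu(x)=\int W(x,z)\,dz,\qquad \nu(x,y)=\int W(x,z)W(y,z)\,dz,
$$

$$
m(t)=\operatorname{Leb}\{x:\mu(x)>1/t\},\qquad \Phi(t)=\int\bigl(1-e^{-t\mu(x)}\bigr)\,dx .
$$

Since $0<\int\mu<\infty$, the function $\mu$ is finite almost everywhere, and $\Phi$ is finite, positive and nondecreasing on $(0,\infty)$. In [5], $\mu$ is taken to be nonincreasing and $m(t)$ is written $\mu^{-1}(1/t)$. Our hypotheses are those of [5]:

**(A)** $m(t)\sim t^\sigma\ell(t)$ as $t\to\infty$, where $\sigma\in[0,1]$ and $\ell>0$ is slowly varying.

**(B)** $\nu(x,y)\le C_0\,\mu(x)^\eta\mu(y)^\eta$ for all $x,y$, where $\eta>\max(1/2,\sigma)$ if $\sigma<1$, and $\eta=1$ if $\sigma=1$.

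As in [5], we regard $\ell,\eta,C_0$ as fixed together with $W$. Set

$$
R_t=\frac{\Phi(pt)}{p^\sigma\Phi(t)},\qquad
b_t=-\frac{\log R_t}{\lambda},\qquad
\varepsilon_t=\max\Bigl\{\frac1{t^{1+\sigma}\ell(t)},\ t^{1-2\eta}\Bigr\}.
$$

### Previous results

The main theorem of Naulet, Roy, Sharma and Veitch [5, Theorem 1] states that, under (A) and (B), if $\Gamma_t\ge|R_t-1|$, then

$$
\mathbb E(\hat\sigma-\sigma)^2\le\frac{\Gamma_t^2}{\lambda^2}+C''\varepsilon_t\log^2t\qquad(t\ge1),\tag{1}
$$

where $C''$ depends only on $p$ and $W$. Their argument bounds the risk by $b_t^2+O(\varepsilon_t\log^2t)$ and then replaces $|b_t|$ by $\Gamma_t/\lambda$. I know of no other proof and of no improvement.

The vertex count $V_t$ itself has been studied more widely. Veitch and Roy [6] and Caron, Panero and Rousseau [1] computed its mean and proved concentration by second-moment arguments. Recently Xu, Zeng, Paisley and Zhao [8, Proposition 6] used the Poincaré and Efron–Stein inequalities to show that $\operatorname{Var}V_t=O(t^3)$ when $\int\mu^2<\infty$. For pure power tails this gives relative variance $O(t^{1-2\sigma})$, which is not enough for (1).

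### What is new

**Theorem.** *Under (A) and (B), there is a constant $C$, depending only on $p$ and $W$, such that*

$$
\bigl|\,\mathbb E(\hat\sigma-\sigma)^2-b_t^2\,\bigr|\le C\varepsilon_t\qquad\text{for all }t\ge1.\tag{2}
$$

The hypotheses are unchanged and the squared bias keeps its coefficient $1$. The logarithmic factor is removed and a lower bound is added. The main contribution is the proof, which is all of Section 2 and uses no result from the graphex literature.

Read literally, (1) is not always true. Its remainder vanishes at $t=1$, and the step $|b_t|\le\Gamma_t/\lambda$ can fail when $R_t<1$. Section 3 derives the corrected form of (1) from (2), determines exactly when the printed form holds away from $t=1$, and gives counterexamples showing that both corrections are needed.

## 2. Proof of the theorem

We use two textbook facts about Poisson processes [4, Chapters 4 and 5].

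- **Thinning.** Keeping each $z\in\Pi_t$ independently with probability $g(z)$ gives a Poisson process with intensity $t\,g(z)\,dz$. In particular, no point is kept with probability $\exp(-t\int g)$.
- **Mecke's formula.** For measurable $f\ge0$,
$$
\mathbb E\sum_{\substack{x_1,\dots,x_k\in\Pi_t\\ \text{distinct}}}f(x_1,\dots,x_k;\Pi_t)=t^k\int\mathbb E f\bigl(x_1,\dots,x_k;\Pi_t\cup\{x_1,\dots,x_k\}\bigr)\,dx_1\cdots dx_k.
$$

We apply Mecke's formula only for $k=1,2$, with $f$ the conditional probability, given the points, that none of $x_1,\dots,x_k$ is isolated. All $O(\cdot)$ estimates refer to $t\to\infty$.

### Step 1. The vertex count

We show that

$$
\mathbb EV_t=t\Phi(t),\qquad \frac{\operatorname{Var}V_t}{(\mathbb EV_t)^2}=O(\varepsilon_t).\tag{3}
$$

Add two points $x,y$ to $\Pi_t$, with their random edges. Let $A_x$ be the event that $x$ has no neighbour in $\Pi_t$, and define $A_y$ likewise. A point $z\in\Pi_t$ is adjacent to at least one of $x,y$ with probability $W(x,z)+W(y,z)-W(x,z)W(y,z)$. Thinning therefore gives

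$$
\mathbb P(A_x)=e^{-t\mu(x)},\qquad \mathbb P(A_x\cap A_y)=\mathbb P(A_x)\mathbb P(A_y)\,e^{t\nu(x,y)}.
$$

The first identity and Mecke's formula give $\mathbb EV_t=t\Phi(t)$. By the second, and since $\mathbb P(A_x\cap A_y)\le\sqrt{\mathbb P(A_x)\mathbb P(A_y)}$, the covariance of the two events is

$$
c(x,y)=\bigl(1-e^{-t\nu(x,y)}\bigr)\mathbb P(A_x\cap A_y)\le t\nu(x,y)\,e^{-t\mu(x)/2}e^{-t\mu(y)/2}.
$$

If neither $x$ nor $y$ is isolated, then either $A_x^c\cap A_y^c$ occurs, or $A_x\cup A_y$ occurs and the edge $xy$ is present. This edge is independent of $(A_x,A_y)$, so

$$
\mathbb P(\text{neither is isolated})\le\mathbb P(A_x^c)\mathbb P(A_y^c)+c(x,y)+W(x,y)\bigl(\mathbb P(A_x)+\mathbb P(A_y)\bigr).
$$

Integrate against $t^2\,dx\,dy$. By Mecke's formula the left side becomes $\mathbb E[V_t(V_t-1)]$. The first term on the right becomes $(\mathbb EV_t)^2$. The last becomes $2t\int t\mu\,e^{-t\mu}\le2t\Phi(t)$, because $ue^{-u}\le1-e^{-u}$. Applying (B) to the middle term, we obtain

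$$
\operatorname{Var}V_t\le3t\Phi(t)+C_0\,t^{3-2\eta}J(t)^2,\qquad J(t)=\int(t\mu)^\eta e^{-t\mu/2}.
$$

Clearly $\Phi(t)\ge(1-e^{-1})m(t)$. So by (A), the estimate (3) follows once we know that $J(t)=O(\Phi(t))$.

If $\eta\ge1$, this holds because $u^\eta e^{-u/2}/(1-e^{-u})$ is bounded on $(0,\infty)$.

If $\eta<1$, then $\sigma<\eta$. Choose $\alpha\in(\sigma,\eta)$. By (A), $m(2t)\le2^\alpha m(t)$ for all large $t$. Splitting the integral over the sets $\{t\mu>1\}$ and $\{2^{-k}<t\mu\le2^{1-k}\}$, $k\ge1$, gives, for a constant $K_\eta$,

$$
J(t)\le K_\eta\sum_{k\ge0}2^{-k\eta}\,m(2^kt)\le K_\eta\,m(t)\sum_{k\ge0}2^{-k(\eta-\alpha)}=O(\Phi(t)).
$$

### Step 2. The subsampled count

Keep each point of $\Pi_t$ independently with probability $p$, and let $V'$ count the non-isolated points of the induced graph. By thinning, $V'$ has the law of $V_{pt}$. A vertex of degree $d$ in $G_t$ is counted with probability $p(1-(1-p)^d)$, so $N_p=\mathbb E[V'\mid G_t]$. Conditional expectation preserves the mean and does not increase the variance. Hence

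$$
\mathbb EN_p=pt\,\Phi(pt),\qquad \operatorname{Var}N_p\le\operatorname{Var}V_{pt}.
$$

Put

$$
X=\frac{N_1}{\mathbb EN_1}-1,\qquad Y=\frac{N_p}{\mathbb EN_p}-1,\qquad S=X^2+Y^2.
$$

Slow variation gives $\varepsilon_{pt}=O(\varepsilon_t)$. So (3) yields

$$
\mathbb EX=\mathbb EY=0,\qquad \mathbb ES=O(\varepsilon_t).\tag{4}
$$

### Step 3. The risk

Every vertex of $G_t$ has degree at least $1$, so it contributes between $p^2$ and $p$ to $N_p$. Thus

$$
p^2N_1\le N_p\le pN_1,
$$

and so $\hat\sigma\in[0,1]$. The same inequalities hold for the means, so

$$
\sigma+b_t=\frac1\lambda\log\frac{\mathbb EN_1}{\mathbb EN_p}-1\in[0,1].
$$

In particular, $|\hat\sigma-\sigma|\le1$ and $|b_t|\le1$.

Let $t$ be large enough that $\mathbb EN_p\ge2$. We claim that

$$
D:=(\hat\sigma-\sigma)^2-b_t^2-\frac{2b_t}{\lambda}(X-Y)
$$

satisfies $|D|\le K_pS$, where $K_p$ depends only on $p$.

- If $S>1/4$, then $|D|\le1+2\sqrt{2S}/\lambda\le(4+6/\lambda)S$.
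- If $S\le1/4$, then $N_p\ge\frac12\mathbb EN_p\ge1$. Hence $(\hat\sigma-\sigma)^2=F(X,Y)$, where
$$
F(u,v)=\Bigl(b_t+\frac1\lambda\log\frac{1+u}{1+v}\Bigr)^2.
$$
So $D$ is the remainder of the first-order Taylor expansion of $F$ at the origin. Since $|b_t|\le1$, the second derivatives of $F$ on the disc $u^2+v^2\le1/4$ are bounded in terms of $p$ alone. This proves the claim.

Taking expectations and using (4),

$$
\bigl|\mathbb E(\hat\sigma-\sigma)^2-b_t^2\bigr|=|\mathbb ED|\le K_p\,\mathbb ES=O(\varepsilon_t).
$$

This is (2) for all $t$ beyond some $t_0\ge1$. For $1\le t\le t_0$, the left side of (2) is at most $1$ and $\varepsilon_t\ge t_0^{1-2\eta}$, so it suffices to enlarge $C$. ∎

## 3. Recovering the published statement

**Corollary.** *Assume (A) and (B), and let $\Gamma_t\ge|R_t-1|$.*

**(a)** *For every $t\ge1$ with $\Gamma_t\ge|\log R_t|$, which is automatic when $R_t\ge1$,*

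$$
\mathbb E(\hat\sigma-\sigma)^2\le\frac{\Gamma_t^2}{\lambda^2}+C\varepsilon_t.
$$

**(b)** *For every $t\ge1$, with no further condition,*

$$
\mathbb E(\hat\sigma-\sigma)^2\le\frac{\Gamma_t^2}{\lambda^2}\Bigl(1+\frac{\Gamma_t}{p}\Bigr)+C\varepsilon_t.
$$

**(c)** *Fix $t_1>1$. Inequality (1) holds on $[t_1,\infty)$ for some $C''$ if and only if, for some $K$,*

$$
\log^2R_t\le\Gamma_t^2+K\varepsilon_t\log^2t\qquad(t\ge t_1).
$$

*Proof.* Parts (a) and (c) are immediate from (2), since $\lambda^2b_t^2=\log^2R_t$. For (b), the inequality $|u|\le2|\sinh(u/2)|$ at $u=\log R_t$ gives $\log^2R_t\le\Gamma_t^2/R_t$. Also $R_t=e^{-\lambda b_t}\ge p$, so $1/R_t=1+(1-R_t)/R_t\le1+\Gamma_t/p$. ∎

For every $W$ covered by [5], the admissible choice $\Gamma_t=\max\{|R_t-1|,|\log R_t|\}$ therefore gives the published bound with $\log^2t$ deleted. By (c), the theorem yields every instance of (1) on $[t_1,\infty)$ that is true. The next two examples show that some instances are false.

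**Example 1: a correction of order $\Gamma_t^3$ is needed.** Let $W(x,y)=e^{-x-y}$, which is Example 2 of [5]. Then $\mu(x)=e^{-x}$ and $\nu(x,y)=\mu(x)\mu(y)/2$. The hypotheses hold with $\sigma=0$, $\eta=1$ and $\ell(t)=\log(e+t)$, so $\varepsilon_t=1/t$. Moreover,

$$
\Phi(t)=\int_0^t\frac{1-e^{-u}}u\,du\sim\log t,\qquad \Phi(t)-\Phi(pt)\to\lambda.
$$

Take $\Gamma_t=|R_t-1|=1-R_t\sim\lambda/\log t$. Since $\log^2(1-\gamma)=\gamma^2+\gamma^3+O(\gamma^4)$ as $\gamma\to0$, the theorem gives

$$
\mathbb E(\hat\sigma-\sigma)^2-\frac{\Gamma_t^2}{\lambda^2}\sim\frac{\lambda}{\log^3t}.
$$

This is not $O(t^{-1}\log^2t)$, so (1) fails for all large $t$.

As an independent check, the simulations in [5, Table 1] for this graphon and $p=1/2$ track $b_t$ rather than $\Gamma_t/\lambda$:

| $t$ | 200 | 400 | 800 |
|---|---|---|---|
| Simulated root mean squared error [5] | 0.1814 | 0.1608 | 0.1443 |
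| $b_t$ | 0.1811 | 0.1609 | 0.1447 |
| $\Gamma_t/\lambda$ | 0.1702 | 0.1522 | 0.1377 |

**Example 2: the remainder cannot vanish at $t=1$.** Let $W(x,y)=\delta(1+x)^{-2}(1+y)^{-2}$ with $0<\delta\le1$. The hypotheses hold with $\sigma=1/2$ and $\eta=1$. As $\delta\to0$, we have $\Phi(s)\sim\delta s$ for each fixed $s$. Thus $G_1$ is empty with probability tending to $1$, and the risk at $t=1$ tends to $1/4$. Also $R_1\to\sqrt p$. With $\Gamma_1=|R_1-1|$, the right side of (1) at $t=1$ tends to

$$
\frac{(1-e^{-\lambda/2})^2}{\lambda^2}<\frac14.
$$

So for small $\delta$, (1) fails at $t=1$, whatever $C''$ is.

## 4. Comparison with the earlier proof, and credit

| Task | In [5, Appendix A] | Here |
|---|---|---|
| Mean and variance of $N_p$ | Exact formulas from generating functions of degrees, infinite products, and repeated use of the Mecke and Campbell formulas | $N_p$ is a conditional expectation of a vertex count, whose variance needs one bound on one probability |
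| Tail integrals | An asymptotic lemma imported from [1] | A geometric series |
| Passing to the logarithm | Two auxiliary functions, an eight-term expansion, the Young, Hölder and Chebyshev inequalities, and a separate bound on $\mathbb P(N_p=0)$ | $\hat\sigma\in[0,1]$ and one Taylor expansion |

The factor $\log^2t$ in (1) comes from bounding $\log N_1$ and $\log N_p$ separately. Each can deviate from its typical value by order $\log t$, but their difference always lies in $[\lambda,2\lambda]$ when the graph is nonempty.

The individual tools are classical. Step 1 is a streamlined form of the second-moment argument of [6], [1] and [5], and I claim no novelty for (3). Its dyadic estimate is the usual argument behind Potter's bounds in regular variation [3]. The fact that a $p$-sample of $G_t$ has the law of $G_{pt}$, rederived in Step 2, is due to Veitch and Roy [7]. It is used in [5] to motivate the estimator, but not in the proof of the risk bound. The variance comparison in Step 2 is the Rao–Blackwell inequality. Step 3 follows the delta method for moments of bounded statistics, as in Cramér [2, §27.7].
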